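# Elliptic modular graph forms: reduction of arbitrary graphs to combs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliptic modular graph forms (eMGFs) are lattice sums attached to graphs, with an independent point of the torus on each edge. We show that one family of graphs, which we call combs, accounts for all of them. Away from an explicit set of divisors, every $L$-loop eMGF is a polynomial with rational coefficients in combs and one-loop sums, of total loop order at most $L$. The reduction is explicit, and it extends to coincident points for a class that includes all convergent modular graph functions. We obtain closed differential equations for arbitrary graphs in any number of variables, and prove that depth is bounded by loop order for graphs without holomorphic or antiholomorphic cycles. We also express eMGFs as finite polynomials in elliptic multiple polylogarithms and their complex conjugates.

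## 1 Introduction

Modular graph functions and forms (MGFs) are the lattice sums that arise in the low-energy expansion of closed-string amplitudes at genus one [2, 3]. Many of their identities follow from holomorphic subgraph reduction (HSR) and the sieve algorithm [3, 4, 5]. Inserting a character on each edge produces elliptic modular graph forms (eMGFs). These include Zagier's single-valued elliptic polylogarithms [6] and appear in degenerations of genus-two amplitudes [7].

D'Hoker, Kleinschmidt and Schlotterer [1] defined eMGFs for arbitrary graphs with an independent characteristic on each edge. They derived HSR for dihedral and trihedral graphs, a canonical form at two loops following [8], and closed differential equations for generating series in one variable. They also asked whether eMGFs are finite combinations of Brown–Levin elliptic polylogarithms [9] and their complex conjugates, as was known at depth one [10].

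The equations of [1] were solved by iterated $\tau$-integrals in [11], with emphasis on one marked point. Single-valued elliptic polylogarithms in one variable were constructed in [12, 13], and single-valued flat connections on configuration spaces in [14]. Panzer [15] outlined a route from MGFs to elliptic multiple zeta values by single-valued integration.

The general eMGF of [1] lies outside these treatments. Its natural divisors are labelled by the cycles of the graph and need not be the diagonals of a configuration space. For instance, the tetrahedron has seven cycles in three independent variables, while four points on a torus have six differences.

In this paper we treat all graphs and any number of variables. The basic objects are the *combs*

$$
\sum_{p_1,\dots,p_L}\frac{\chi_{p_1}(x_1)\cdots\chi_{p_L}(x_L)}{p_1^{a_1}\cdots p_L^{a_L}\;(\bar p_1+\dots+\bar p_L)^{b_1}(\bar p_2+\dots+\bar p_L)^{b_2}\cdots\bar p_L^{\,b_L}}\,. \tag{1.1}
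$$

For $L=1$ these are Zagier's functions, and for $L=2$ they are the canonical form of [1, 8]. There are three results.

1. Every eMGF reduces to combs and one-loop sums, with rational coefficients and no increase in loop order (Theorem 1).
2. For graphs without holomorphic or antiholomorphic cycles, depth is at most loop order (Theorem 2). For MGFs, this inequality was observed up to total weight twelve in [16, §6.2.6].
3. Combs are given by an explicit recursion in elliptic polylogarithms and their conjugates, with no undetermined functions of $\tau$. This answers the question of [1] for arbitrary graphs (Theorem 3).

One case is only partly covered. If the characteristics around a purely holomorphic or antiholomorphic cycle add up to zero, a convergent eMGF is a limit of our formula, but we do not evaluate that limit.

The choice of (1.1) is suggested by Charlton, Radchenko and Rudenko [17], who showed that the same pattern of linear forms generates the tensor square of the Steinberg module of a field. Their changes of basis need not preserve a given lattice. We give a direct argument for graphs in which every change of basis is unimodular and is made of cycles. Sections 2.4 and 5 adapt Brown's construction of single-valued polylogarithms on the sphere [18].

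### Organization

Section 2 defines combs and their regularized values. Section 3 derives HSR for arbitrary graphs and the reduction to combs. Section 4 treats $\tau$-derivatives and depth, and section 5 gives the representation by elliptic polylogarithms. The analytic estimates are in appendix A.

## 2 Graphs and combs as lattice sums

### 2.1 Basics

Let $\Lambda=\mathbb Z\tau+\mathbb Z$, $\Sigma=\mathbb C/\Lambda$ and $\kappa=\pi/\operatorname{Im}\tau$. For $z=u\tau+v$ and $p=m\tau+n$, the characters are

$$
\chi_p(z)=e^{2\pi i(nu-mv)}=e^{\kappa(\bar pz-p\bar z)}. \tag{2.1}
$$

We use the Kronecker–Eisenstein series in the conventions of [1],

$$
\Omega(z,\eta)=\sum_{p\in\Lambda}\frac{\chi_p(z)}{\eta-p}=e^{2\pi i\eta u}F(z,\eta)=\sum_{k\ge0}\eta^{k-1}f^{(k)}(z),
$$
$$
F(z,\eta)=\frac{\vartheta_1'(0)\vartheta_1(z+\eta)}{\vartheta_1(z)\vartheta_1(\eta)}=\sum_{k\ge0}\eta^{k-1}g^{(k)}(z). \tag{2.2}
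$$

Its mirror image and the one-loop eMGFs are

$$
\bar\Omega(z,\xi)=\sum_{p\in\Lambda}\frac{\chi_p(z)}{\xi-\bar p}=\overline{\Omega(-z,\bar\xi)},\qquad
\mathcal D^+[a,b](z)=\frac{(\operatorname{Im}\tau)^a}{\pi^b}\sum_{p\neq0}\frac{\chi_p(z)}{p^a\bar p^b}. \tag{2.3}
$$

The Green function is $g=\mathcal D^+[1,1]$.

All lattice sums are read as Fourier series of distributions, so an identity between summands is an identity between sums. An absolutely convergent sum is the usual continuous function.

The parameters $\eta,\xi$ are small, generic and independent. Generating series are expanded using

$$
\frac1{p-\eta}=\sum_{a\ge0}\eta^{a-1}\phi_a(p),\qquad \phi_0(p)=-\delta_{p,0},\qquad \phi_a(p)=\begin{cases}p^{-a}&p\ne0\\0&p=0\end{cases}\quad(a\ge1). \tag{2.4}
$$

Our identities between generating series have rational functions of $\eta,\xi$ as coefficients, and each homogeneous degree contains finitely many terms. Taking an iterated Laurent coefficient in a fixed degree therefore gives a finite identity with rational coefficients. In sections 3 and 4, the degrees in $\eta$ and $\xi$ fix the total holomorphic and antiholomorphic exponents, so the normalizing powers of $\operatorname{Im}\tau$ and $\pi$ agree in all terms.

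### 2.2 eMGFs for arbitrary graphs

Let $\Gamma$ have directed edges $r=1,\dots,R$. Let $H\cong\mathbb Z^L$ be its lattice of conserved integer flows, and let $\ell_r$ be the linear form giving the flow through $r$. The eMGF of [1] is

$$
\mathcal C^+_\Gamma=\frac{(\operatorname{Im}\tau)^{\sum a_r}}{\pi^{\sum b_r}}\sum_{\substack{p\in H\otimes\Lambda\\ \ell_r(p)\ne0}}\frac{\chi_p(z)}{\prod_r\ell_r(p)^{a_r}\,\ell_r(\bar p)^{b_r}},\qquad \chi_p(z)=\prod_r\chi_{\ell_r(p)}(z_r). \tag{2.5}
$$

An oriented cycle $C$ is a flow with $\ell_r(C)\in\{0,\pm1\}$, and we set $z_C=\sum_r\ell_r(C)z_r$. If cycles $C^{(1)},\dots,C^{(L)}$ form a $\mathbb Z$-basis of $H$ and $p=\sum p_mC^{(m)}$, then $\chi_p(z)=\prod\chi_{p_m}(z_{C^{(m)}})$. Deleting an edge $i$ gives the graph $\Gamma\setminus i$, whose flow lattice is $\ker\ell_i$.

A cycle is *holomorphic* if $b_r=0$ on all its edges, and *antiholomorphic* if $a_r=0$ on all its edges. In either case we call it *chiral*. Graphs built from Green functions have no chiral cycles. Neither do the graphs in the Koba–Nielsen generating series of [1], whose $f$-edges and $\bar f$-edges each form a rooted forest.

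### 2.3 Combs

A comb has a root $y$ and $L$ teeth carrying data $(x_i,\eta_i,\xi_i)$. With $\xi_{i\dots L}=\xi_i+\dots+\xi_L$, and similarly for other variables, its generating series is

$$
K_{1\dots L}(y)=\sum_{p_1,\dots,p_L\in\Lambda}\ \prod_{i=1}^L\frac{\chi_{p_i}(x_i-y)}{(p_i-\eta_i)(\bar p_{i\dots L}-\xi_{i\dots L})},\qquad K_\emptyset=1. \tag{2.6}
$$

Its normalized Laurent coefficients at $y=0$ are, for $a_i,b_i\ge0$,

$$
\mathcal K\!\left[\begin{smallmatrix}a_1&\dots&a_L\\ b_1&\dots&b_L\\ x_1&\dots&x_L\end{smallmatrix}\right]=\frac{(\operatorname{Im}\tau)^{\sum a_i}}{\pi^{\sum b_i}}\sum_{p_1,\dots,p_L}\prod_{i=1}^L\chi_{p_i}(x_i)\,\phi_{a_i}(p_i)\,\phi_{b_i}(\bar p_{i\dots L}). \tag{2.7}
$$

For positive exponents this is the $L$-loop eMGF (1.1). A zero exponent deletes an edge.

Comparing Fourier coefficients gives

$$
K_{1\dots L}(y)=\int_\Sigma\frac{d^2w}{\operatorname{Im}\tau}\,\bar\Omega(w-y,\xi_{1\dots L})\,\Omega(x_1-w,\eta_1)\,K_{2\dots L}(w). \tag{2.8}
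$$

Appendix A shows that this function lies in $L^s(\Sigma)$ for every $s<\infty$. It also shows that it is locally Hölder continuous in all the points wherever $y\ne x_1$, even when the $x_i$ coincide. Since $(\partial_y+\kappa\xi)\bar\Omega(w-y,\xi)=\pi\delta^2(w-y)$, we have for all $x_i$

$$
(\partial_y+\kappa\xi_{1\dots L})K_{1\dots L}(y)=\kappa\,\Omega(x_1-y,\eta_1)K_{2\dots L}(y). \tag{2.9}
$$

### 2.4 Regularized combs

We assemble the subcombs into a unipotent upper triangular matrix $\mathbf K_{jk}=K_{j+1\dots k}$, with $0\le j\le k\le L$. Let $\mathbf e_j$ be the matrix unit in position $(j-1,j)$, and put

$$
\mathbf X=\operatorname{diag}(\xi_{j+1\dots L}),\quad \mathbf H=\operatorname{diag}(\eta_{j+1\dots L}),\quad \mathbf G(y)=e^{\kappa(y\mathbf X-\bar y\mathbf H)},\quad \hat{\mathbf K}=\mathbf G\mathbf K\mathbf G^{-1}.
$$

With $x_j=u_j\tau+v_j$, equation (2.9) becomes

$$
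\partial_y\hat{\mathbf K}=\hat{\mathbf A}\hat{\mathbf K},\qquad \hat{\mathbf A}=\kappa\sum_j e^{\kappa(\xi_j-\eta_j)y+2\pi i\eta_ju_j}F(x_j-y,\eta_j)\,\mathbf e_j. \tag{2.10}
$$

The matrix $\hat{\mathbf A}$ is meromorphic in $y$. At a point $x$ its residue is $-\kappa\hat{\mathbf E}$, where

$$
\hat{\mathbf E}=\mathbf G(x)\mathbf E_x\mathbf G(x)^{-1},\qquad \mathbf E_x=\sum_{j:\,x_j=x\text{ in }\Sigma}\mathbf e_j.
$$

As $\hat{\mathbf E}$ is nilpotent, (2.10) has a local solution $\mathbf M(y)(y-x)^{-\kappa\hat{\mathbf E}}$ with $\mathbf M$ holomorphic and $\mathbf M(x)=1$.

Fix a constant $c$, which may depend on $\tau$, and set $T=-\log|y-x|^2+c$. The matrix $\mathbf M'=e^{-\kappa T\hat{\mathbf E}}\mathbf M^{-1}\hat{\mathbf K}$ is single-valued and annihilated by $\partial_y$ on a punctured disc. It is square integrable, so it is antiholomorphic on the whole disc. Thus

$$
\hat{\mathbf K}(y)=\mathbf M(y)\,e^{\kappa T\hat{\mathbf E}}\,\mathbf M'(\bar y), \tag{2.11}
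$$

and, with $\mathbf W_x=\mathbf G(x)^{-1}\mathbf M'(\bar x)\mathbf G(x)$,

$$
\mathbf K(y)=e^{\kappa T\mathbf E_x}\,\mathbf W_x+O\big(|y-x|^{1/2}\big). \tag{2.12}
$$

By Cauchy's formula for $\mathbf M'$, the error is locally uniform in $\tau,\eta,\xi$.

The entries of $\mathbf W_x$, which are the terms of order $T^0$, are the *regularized combs* with root $x$. They are the ordinary values whenever the first tooth is away from the root.

## 3 Reduction to combs and HSR

Let $\mathcal U$ be the set of characteristics with $z_C\ne0$ in $\Sigma$ for every cycle $C$.

**Theorem 1.** *Let $\Gamma$ have $L$ loops.*

*(a) For $a_r,b_r\ge0$, the function $\mathcal C^+_\Gamma$ equals on $\mathcal U$ a finite $\mathbb Q$-linear combination of products of combs (2.7) and factors $\mathcal D^+[k,0](z_C)$, $\mathcal D^+[0,k](z_C)$. Each product has total loop order at most $L$. Every argument is a cycle sum $z_C$, and the factors $\mathcal D^+$ occur only for chiral cycles.*

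*(b) If (2.5) converges absolutely, the same formula holds with regularized combs at every point where $z_C\neq0$ for all chiral cycles. Any choice of $c$ may be used. If there are no chiral cycles, this covers all characteristics, including the MGF at $z=0$.*

*(c) For arbitrary integer exponents, (a) holds with factors $\mathcal D^+[a,b](z_C)$ allowed for all cycles $C$ and all $a,b\in\mathbb Z$.*

### 3.1 Generating series

Take $a_r,b_r\ge0$. An edge with $a_r=b_r=0$ contributes $1-\delta_{\ell_r(p),0}$. The second term deletes the edge and creates no new cycles, so we may assume that such edges contribute $1$.

Let $I=\{r:a_r>0\}$ and $J=\{r:b_r>0\}$. By (2.4), the sum is a Laurent coefficient of

$$
\sum_{p\in H\otimes\Lambda}\chi_p(z)\prod_{r\in I}\frac1{\ell_r(p)-\eta_r}\prod_{r\in J}\frac1{\ell_r(\bar p)-\xi_r}. \tag{3.1}
$$

If the forms in $I$ obey a relation $\sum n_r\ell_r=0$, we insert

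$$
1=-\frac{\sum_r n_r(\ell_r(p)-\eta_r)}{\sum_r n_r\eta_r}.
$$

This removes one denominator from each term without changing the span of the forms. Repeating this for $I$ and for $J$ leaves independent sets $A\subset I$ and $B\subset J$ with the same spans as $I$ and $J$.

Choose vectors $\eta,\xi\in H\otimes\mathbb C$, rational linear in the parameters, with $\ell_r(\eta)=\eta_r$ on $A$ and $\ell_s(\xi)=\xi_s$ on $B$. Then (3.1) is a combination of the series

$$
Z_{\Gamma;A,B}(\eta,\xi)=\sum_p\chi_p(z)\,\mathcal R_{\Gamma;A,B}(p-\eta,\bar p-\xi),\qquad
\mathcal R_{\Gamma;A,B}(P,Q)=\prod_{r\in A}\frac1{\ell_r(P)}\prod_{s\in B}\frac1{\ell_s(Q)}. \tag{3.2}
$$

### 3.2 Holomorphic subgraph reduction

Let $C$ be a cycle that avoids $B$. If it also avoids $A$, the sum over its loop momentum gives $\delta^2(z_C)$, which vanishes on $\mathcal U$.

Otherwise, for $i\in A\cap C$, put $\varepsilon_i=\ell_i(C)$ and $\pi_iP=P-\varepsilon_i\ell_i(P)C$. This is the projection in the decomposition $H=\mathbb ZC\oplus\ker\ell_i$.

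Along a generic line $P+tC$, the function $\mathcal R$ has simple poles in $t$ and vanishes at infinity. Its partial-fraction expansion is

$$
\mathcal R_{\Gamma;A,B}(P,Q)=\sum_{i\in A\cap C}\frac{1}{\ell_i(P)}\,\mathcal R_{\Gamma\setminus i;\,A\setminus i,\,B}(\pi_iP,\pi_iQ). \tag{3.3}
$$

Here we used $\ell_s(\pi_iQ)=\ell_s(Q)$ for $s\in B$. The lattice sum of each term factorizes, giving

$$
Z_{\Gamma;A,B}(\eta,\xi)=-\sum_{i\in A\cap C}\Omega\big(\varepsilon_iz_C,\ell_i(\eta)\big)\,Z_{\Gamma\setminus i;\,A\setminus i,\,B}(\pi_i\eta,\pi_i\xi). \tag{3.4}
$$

This is HSR for a cycle of any length in any graph. For two edges it is the Fay identity used in [1, 5]. Exchanging $A\leftrightarrow B$, $\eta\leftrightarrow\xi$ and $\Omega\to\bar\Omega$ gives the antiholomorphic version.

If the forms in $B$ do not span the dual of $H$, some cycle avoids $B$. It then avoids $J$ as well, so it is holomorphic. Step (3.4) does not enlarge the kernel of either set of forms, so every cycle used later is also a chiral cycle of the original graph. Each step removes one loop. We therefore arrive at series in which both $A$ and $B$ are bases.

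### 3.3 The comb recursion

Let $A$ and $B$ be bases. The complement of $B$ is then a spanning forest. For $j\in B$, let $C_j$ be its fundamental cycle, so that $\ell_s(C_j)=\delta_{sj}$ for $s\in B$. Put $\varepsilon_{ij}=\ell_i(C_j)$.

Since $Q=\sum_j\ell_j(Q)C_j$, every edge $h$ satisfies

$$
\ell_h(Q)\,\mathcal R_{\Gamma;A,B}=\sum_{j\in B}\ell_h(C_j)\,\mathcal R_{\Gamma;A,B\setminus j}. \tag{3.5}
$$

The cycle $C_j$ avoids $B\setminus j$, so (3.3) applies to each term.

Take $h$ to be the lowest-numbered edge with $\ell_h\neq0$ on $H$. For $C_j$ containing $h$, let $C=\ell_h(C_j)C_j$, so that $\ell_h(C)=1$. For $i\in A\cap C$, write

$$
P=P_1C+P',\qquad Q=Q_1C+Q',\qquad \ell_i(P')=\ell_i(Q')=0.
$$

Then $\ell_h(C_j)/\ell_i(P)=\varepsilon_{ij}/P_1$. Dividing (3.5) by $\ell_h(Q)$ gives

$$
\mathcal R_{\Gamma;A,B}(P,Q)=\sum_{j:\,h\in C_j}\ \sum_{i\in A\cap C_j}\frac{\varepsilon_{ij}}{P_1\,\big(Q_1+\ell_h(Q')\big)}\;\mathcal R_{\Gamma\setminus i;\,A\setminus i,\,B\setminus j}(P',Q'). \tag{3.6}
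$$

The sets $A\setminus i$ and $B\setminus j$ are bases for $\Gamma\setminus i$, so (3.6) can be iterated.

Each branch of the iteration produces cycles $C^{(1)},\dots,C^{(L)}$ and edges $h_1\le\dots\le h_L$, which we call *marks*. They have two properties.

- The cycles form a $\mathbb Z$-basis of $H$, because each step splits the current lattice as $\mathbb ZC\oplus\ker\ell_i$.
- The lowest-numbered edge of $C^{(m)}$ is $h_m$, and $\ell_{h_m}(C^{(m)})=1$.

Write $P=\sum P_mC^{(m)}$ and $Q=\sum Q_mC^{(m)}$. Step $m$ contributes the denominators $P_m$ and

$$
\ell_{h_m}\Big(\sum_{n\ge m}Q_nC^{(n)}\Big)=\sum_{n\ge m,\ h_n=h_m}Q_n.
$$

Group the indices into blocks of equal mark. The denominators of each block are exactly those of (2.6), so

$$
Z_{\Gamma;A,B}=\sum_{\text{branches}}\ \pm\prod_{\text{blocks }\{m,\dots,n\}}K_{m\dots n}(0). \tag{3.7}
$$

The sign is the product of the $\varepsilon_{ij}$ along the branch. Tooth $m$ carries the point $z_{C^{(m)}}$ and the $m$-th coordinates of $\eta$ and $\xi$ in the basis of cycles.

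All factors in (3.4) and (3.7) are continuous on $\mathcal U$. Extracting Laurent coefficients proves Theorem 1(a).

### 3.4 Example: the tetrahedron

With $P_i=p_i-\eta_i$ and $Q_i=\bar p_i-\xi_i$, consider the tetrahedral series

$$
Z=\sum_{p_1,p_2,p_3}\frac{\chi_{p_1}(z_1)\chi_{p_2}(z_2)\chi_{p_3}(z_3)}{P_1P_2P_3\,(Q_1+Q_2)(Q_2+Q_3)(Q_1+Q_2+Q_3)}.
$$

Let the edge with momentum $p_1+p_2+p_3$ be the first one, and put $z_0=z_1-z_2+z_3$. Displaying the points and the $\eta$'s of each comb, (3.7) gives

$$
\begin{aligned}
Z={}&K\!\left[\begin{smallmatrix}z_0&z_3&z_2\\ \eta_1&\eta_3-\eta_1&\eta_1+\eta_2\end{smallmatrix}\right]+K\!\left[\begin{smallmatrix}z_0&z_1&z_2\\ \eta_3&\eta_1-\eta_3&\eta_2+\eta_3\end{smallmatrix}\right]\\
&-K\!\left[\begin{smallmatrix}z_0&z_1&z_3\\ -\eta_2&\eta_1+\eta_2&\eta_2+\eta_3\end{smallmatrix}\right]-K\!\left[\begin{smallmatrix}z_0&z_3&z_1\\ -\eta_2&\eta_2+\eta_3&\eta_1+\eta_2\end{smallmatrix}\right].
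\end{aligned} \tag{3.8}
$$

The $\xi$'s enter in the same combinations as the $\eta$'s. After the last two terms are combined, (3.8) amounts to the elementary identity

$$
\frac1{abc}=\frac1{a(c-a)(a+b)}+\frac1{c(a-c)(b+c)}+\frac1{b(a+b)(b+c)}.
$$

### 3.5 Derivatives in $z$

The derivative $\partial_{z_h}$ multiplies the summand by $\kappa\ell_h(\bar p)$. For bases $A,B$ and any edge $h$, equations (3.5) and (3.4) therefore give

$$
\big(\partial_{z_h}-\kappa\ell_h(\xi)\big)Z_{\Gamma;A,B}=-\kappa\sum_{j\in B}\sum_{i\in A\cap C_j}\ell_h(C_j)\,\Omega\big(\varepsilon_{ij}z_{C_j},\ell_i(\eta)\big)\,Z_{\Gamma\setminus i;\,A\setminus i,\,B\setminus j}. \tag{3.9}
$$

The last series is evaluated at the projections of $\eta,\xi$ along $C_j$ onto $\ker\ell_i$. The mirror equation holds for $-\partial_{\bar z_h}$. These equations close on the subgraphs of $\Gamma$.

Negative exponents are obtained from zero exponents by applying $\kappa^{-1}\partial_{z_r}$ and $-\kappa^{-1}\partial_{\bar z_r}$. By (3.9) and its mirror, such derivatives yield series $Z$ of subgraphs multiplied by derivatives of $\Omega$ and $\bar\Omega$, with one factor for each lost loop. The Laurent coefficients of these factors are constants or multiples of $\mathcal D^+[a,b]$. Applying (3.7) at the end proves Theorem 1(c).

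### 3.6 Coincident limits

We now prove (b). Fix a point $z^0$ at which all chiral cycle sums are nonzero, and put $z_r=z_r^0+t_r$ with small $t_r$. We send $t_R\to0$ first, then $t_{R-1}\to0$, and so on.

The induction hypothesis at stage $h$ is the following. Formula (a) holds at $t_{h+1}=\dots=t_R=0$, with the blocks of mark greater than $h$ regularized, provided $z_C\ne0$ for all cycles whose lowest edge is at most $h$. For $h=R$ this is (a).

Fix $t_1,\dots,t_{h-1}$ so that, at $t_h=0$, every cycle with lowest edge less than $h$ has $z_C\neq0$. The hypothesis then applies for all small $t_h\ne0$. In each product the factors behave as follows.

- The factors $\mathcal D^+$ are smooth in $t_h$.
- Blocks of mark greater than $h$ do not depend on $t_h$.
- Blocks of mark less than $h$ have a nonzero first argument, so they are Hölder continuous in $t_h$.
- There is at most one block of mark $h$, and its arguments are $z^0_{C^{(m)}}+t_h$. It is a comb with fixed teeth and root $-t_h$, so (2.12) applies.

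Hence the right side is a polynomial in $T=-\log|t_h|^2+c$, up to terms that tend to zero. Its constant term is obtained by regularizing the block of mark $h$. The left side is continuous by absolute convergence, so the polynomial is constant.

This is the hypothesis at stage $h-1$. Stage $0$ is (b), which completes the proof of Theorem 1.

## 4 Derivatives in $\tau$ and depth

### 4.1 Differential equations for arbitrary graphs

Let $\nabla_\tau=2i(\operatorname{Im}\tau)^2\partial_\tau$ at fixed $(u,v)$ and $(m,n)$. A tilde denotes a series in which $p$ and $\bar p$ are replaced in the denominators by $p/\operatorname{Im}\tau$ and $\pi\bar p$. Its Laurent coefficients then have the normalization of (2.5).

In (3.4), the factor $-\Omega$ is replaced by $\omega(z,\eta)=-\operatorname{Im}\tau\;\Omega(z,\eta\operatorname{Im}\tau)$. Its derivative is

$$
\omega'(z,\eta)=\partial_\eta\omega(z,\eta)=\frac1{\eta^2}-\sum_{k\ge2}(k-1)\,\eta^{k-2}(\operatorname{Im}\tau)^kf^{(k)}(z). \tag{4.1}
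$$

We have $\pi\nabla_\tau(p/\operatorname{Im}\tau)=-\pi\bar p$ and $\nabla_\tau\bar p=0$. So $\pi\nabla_\tau$ acts on the summand as the derivative in $\eta$ along the vector

$$
\pi\bar p=\xi+\sum_{j\in B}\ell_j(Q)\,C_j.
$$

The factor $\ell_j(Q)$ cancels a denominator, after which we use (3.4). The derivative along $C_j$ acts only on $\omega$, since the projection of $\eta$ is constant in that direction. Writing $D_\xi$ for the derivative in $\eta$ along $\xi$, we find

$$
\pi\nabla_\tau\tilde Z_{\Gamma;A,B}=D_\xi\tilde Z_{\Gamma;A,B}+\sum_{j\in B}\sum_{i\in A\cap C_j}\varepsilon_{ij}\,\omega'\big(\varepsilon_{ij}z_{C_j},\ell_i(\eta)\big)\,\tilde Z_{\Gamma\setminus i;\,A\setminus i,\,B\setminus j}. \tag{4.2}
$$

Equations (3.9) and (4.2) are the counterparts of the one-variable systems of [1] for any graph and any number of variables.

For a comb, the cycle sums $z_{C_j}$ are $x_1-y$ and $x_i-x_{i-1}$. Let $\tilde K^i(x)$ be the comb in which teeth $i-1$ and $i$ are merged into one tooth $(x,\eta_{i-1}+\eta_i,\xi_{i-1}+\xi_i)$. Then

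$$
\begin{aligned}
\pi\nabla_\tau\tilde K_{1\dots L}={}&\sum_i\xi_i\partial_{\eta_i}\tilde K_{1\dots L}+\omega'(x_1-y,\eta_1)\,\tilde K_{2\dots L}\\
&+\sum_{i=2}^L\Big[\omega'(x_i-x_{i-1},\eta_i)\,\tilde K^i(x_{i-1})-\omega'(x_{i-1}-x_i,\eta_{i-1})\,\tilde K^i(x_i)\Big].
\end{aligned} \tag{4.3}
$$

### 4.2 Coincident limits

Choose $c$ so that $T=g(y-x)+O(|y-x|^2)$. We show that (4.3) holds for regularized combs at all configurations, with the convention $f^{(2)}(0)=0$. For $k\ge3$, the function $f^{(k)}$ is Hölder continuous and $f^{(k)}(0)=-G_k$. The limits below are locally uniform in $\tau$, so they commute with distributional $\tau$-derivatives.

First keep $y$ away from all the teeth and let teeth collide. The function $f^{(2)}$ is even and bounded. In the second line of (4.3) it multiplies $\tilde K^i(x_i)-\tilde K^i(x_{i-1})$, which tends to zero when $x_i-x_{i-1}\to0$. All other terms are continuous.

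Next let $y=x+t$ with real $t\to0$, and write $g=g(t)$. By (2.12), the matrix $e^{-g\mathbf E_x}\tilde{\mathbf K}$ tends to $\tilde{\mathbf W}_x$. Since $\pi\nabla_\tau g=-(\operatorname{Im}\tau)^2f^{(2)}(t)$, the derivative of the exponential cancels every term $f^{(2)}(t)$ that comes from the first line of (4.3).

What remains is a polynomial in $g$ with coefficients continuous in $\tau$, up to terms that tend to zero. It converges as a distribution while $g\to\infty$, so only its constant term survives. That term is the right side of (4.3) with regularized combs, as claimed.

### 4.3 Depth and loop order

We use the following precise form of the sieve definition of depth in [1]. Let $\mathcal F$ be the span of the kernels $(\operatorname{Im}\tau)^kf^{(k)}(x)$, with $k\ge2$ and $x$ at fixed $(u,v)$. Set $\mathfrak D_{-1}=\{0\}$.

A smooth function $\Phi$ of $\tau$ has *depth at most $d$*, written $\Phi\in\mathfrak D_d$, if there is a finite sequence $\Phi=\Phi_0,\Phi_1,\dots,\Phi_N=0$ with

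$$
\nabla_\tau\Phi_n-\Phi_{n+1}\in\mathcal F\cdot\mathfrak D_{d-1}. \tag{4.4}
$$

The $\mathfrak D_d$ are increasing vector spaces. If $\nabla_\tau\Phi\in\mathfrak D_d+\mathcal F\cdot\mathfrak D_{d-1}$, then $\Phi\in\mathfrak D_d$. The Leibniz rule, with induction on $d+e$ and on the lengths of the sequences, gives $\mathfrak D_d\mathfrak D_e\subset\mathfrak D_{d+e}$.

**Theorem 2.** *An $L$-loop eMGF with non-negative exponents and no chiral cycles has depth at most $L$ on $\mathcal U$. If it converges absolutely, this holds at all characteristics, including $z=0$.*

By Theorem 1 it suffices to treat regularized combs. By (4.3), the derivative of an $L$-loop comb is a finite combination of:

- $L$-loop combs with $\sum b_i$ lowered by one;
- $(L-1)$-loop combs;
- elements of $\mathcal F$ times $(L-1)$-loop combs.

Induction on $L$, and then on $\sum b_i$, places the comb in $\mathfrak D_L$. Smoothness in $\tau$ follows in the same induction from the ellipticity of $\partial_\tau$. This proves Theorem 2.

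The examples $D_3^{(1)}$ and $D_4^{(1)}$ of [1] attain the bound, while $C_{1,1,1}=E_3+\zeta_3$ does not.

## 5 eMGFs from elliptic polylogarithms

We use the meromorphic form [19] of the Brown–Levin polylogarithms,

$$
\tilde\Gamma\big(\begin{smallmatrix}k_1&\dots&k_n\\ x_1&\dots&x_n\end{smallmatrix};y\big)=\int_0^y dw\;g^{(k_1)}(w-x_1)\;\tilde\Gamma\big(\begin{smallmatrix}k_2&\dots&k_n\\ x_2&\dots&x_n\end{smallmatrix};w\big). \tag{5.1}
$$

Endpoint singularities are regularized with the tangent vector $\nu=i/2\pi$. Accordingly, we now take $T=-\log|(y-x)/\nu|^2$.

**Theorem 3.** *In cases (a) and (b) of Theorem 1, $\mathcal C^+_\Gamma$ is a polynomial in the following quantities and their complex conjugates:*

- *the polylogarithms (5.1) at $y=1$, with each $x_i$ a cycle sum or a difference of two cycle sums;*
- *the kernels $f^{(k)}(z_C)$ of chiral cycles.*

*The coefficients lie in $\mathbb Q(i)[\pi^{\pm1},(\operatorname{Im}\tau)^{\pm1},u_1,\dots,u_R]$.*

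### 5.1 The antiholomorphic equation

Set $\hat{\mathbf B}=\hat{\mathbf K}^{-1}\partial_{\bar y}\hat{\mathbf K}$. Since $\hat{\mathbf A}$ is meromorphic, (2.10) implies $\partial_y\hat{\mathbf B}=0$ away from the $x_j$.

The matrix

$$
\mathbf B=\mathbf G^{-1}\hat{\mathbf B}\mathbf G=\mathbf K^{-1}\big(\partial_{\bar y}\mathbf K-\kappa[\mathbf H,\mathbf K]\big)
$$

is doubly periodic and strictly upper triangular. Its $(j,k)$ entry is annihilated by $\partial_y+\kappa\xi_{j+1\dots k}$ away from these points. By (2.11), near $y=x$,

$$
\mathbf B=-\frac{\kappa\,\mathbf W_x^{-1}\mathbf E_x\mathbf W_x}{\bar y-\bar x}+O(1).
$$

The function $\bar\Omega(x-y,\xi)$ is annihilated by $\partial_y+\kappa\xi$ away from $x$, and it equals $1/(\bar y-\bar x)+O(1)$ there. A bounded doubly periodic solution of this equation vanishes for generic $\xi$, as its Fourier series shows. Therefore

$$
\mathbf B_{jk}=-\kappa\sum_x(\mathbf W_x^{-1}\mathbf E_x\mathbf W_x)_{jk}\,\bar\Omega(x-y,\xi_{j+1\dots k}),
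$$

where $x$ runs over the distinct teeth. Abbreviating $\eta=\eta_{j+1\dots k}$ and $\xi=\xi_{j+1\dots k}$, and writing $x=u_x\tau+v_x$, this is

$$
\hat{\mathbf B}_{jk}=-\kappa\sum_x(\mathbf W_x^{-1}\mathbf E_x\mathbf W_x)_{jk}\;e^{\kappa(\xi-\eta)\bar y+2\pi i\xi u_x}\;\overline{F(y-x,\bar\xi)}. \tag{5.2}
$$

Because $\mathbf E_x$ is strictly upper triangular, these coefficients involve only combs with fewer than $L$ teeth.

### 5.2 The recursion along the $A$-cycle

We now have $d\hat{\mathbf K}=\hat{\mathbf A}\hat{\mathbf K}\,dy+\hat{\mathbf K}\hat{\mathbf B}\,d\bar y$. Choose a path from $0$ to $1$ whose interior avoids the teeth. Let $\mathbf U$ and $\mathbf V$ be the holonomies along this path of

$$
d\mathbf U=\hat{\mathbf A}\mathbf U\,dy,\qquad d\mathbf V=\mathbf V\hat{\mathbf B}\,d\bar y.
$$

If no tooth lies at $0$, then $\hat{\mathbf K}(1)=\mathbf U\hat{\mathbf K}(0)\mathbf V$.

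If some do, (2.11) factorizes near $0$ as

$$
\hat{\mathbf K}=\Big[\mathbf M\,(y/\nu)^{-\kappa\mathbf E_0}\Big]\;\mathbf W_0\;\Big[\mathbf W_0^{-1}(\bar y/\bar\nu)^{-\kappa\mathbf E_0}\mathbf M'\Big].
$$

The two brackets are the solutions normalized at the tangential base point, and the same factorization holds at $1$. So the relation persists with regularized combs and regularized holonomies.

Periodicity of $\mathbf K$ gives, in both cases,

$$
e^{\kappa(\mathbf X-\mathbf H)}\,\mathbf W_0\,e^{-\kappa(\mathbf X-\mathbf H)}=\mathbf U\,\mathbf W_0\,\mathbf V.
$$

The $(0,L)$ entry is the recursion

$$
(\mathbf W_0)_{0L}=\frac1{e^{\kappa(\xi_{1\dots L}-\eta_{1\dots L})}-1}\sum_{\substack{0\le j\le k\le L\\(j,k)\ne(0,L)}}\mathbf U_{0j}\,(\mathbf W_0)_{jk}\,\mathbf V_{kL}. \tag{5.3}
$$

Now expand (2.10) and (5.2) in $\eta$ and $\xi$. Powers of the integration variable are iterated integrals of $g^{(0)}=1$. By the shuffle product, the entries of $\mathbf U$ therefore expand in polylogarithms (5.1) at $y=1$. The entries of $\mathbf V$ expand in their conjugates times shorter combs.

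Those shorter combs are rooted at teeth, and a translation moves their root to $0$. This produces the differences of cycle sums. Induction on $L$ in (5.3), combined with Theorem 1, proves Theorem 3.

At $z=0$, the integrals are Enriquez's $A$-cycle elliptic multiple zeta values [20], up to polynomials in $i\pi$ from the direction of $\nu$. Every absolutely convergent MGF with non-negative exponents and no chiral cycles is therefore a polynomial in these values and their conjugates, in line with the program of [15].

### 5.3 Example at one loop

For $L=1$ and $\lambda=\kappa(\xi-\eta)$, integration along the real axis turns (5.3) into

$$
K_1(0)=\frac{\kappa}{e^\lambda-1}\int_0^1ds\;e^{\lambda s}\Big[\Omega(x-s,\eta)-\bar\Omega(x-s,\xi)\Big]. \tag{5.4}
$$

This can be checked mode by mode. With $P=p-\eta$ and $Q=\bar p-\xi$, the coefficient of $\chi_p(x)$ on the right is $(1/Q-1/P)/(P-Q)=1/(PQ)$, as required by (2.6).

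## 6 Conclusion

We have reduced the eMGFs of arbitrary graphs to the single family (2.7), extending the two-loop canonical form of [1, 8] to all loop orders. The partial-fraction identity behind the reduction also gives HSR and closed differential equations in any number of variables. The bound on depth and the representation by elliptic polylogarithms then follow from properties of combs alone.

Two questions remain open here.

- Theorem 1(b) excludes chiral cycles with $z_C=0$. The poles of $f^{(1)}(z_C)$ make that limit sensitive to subleading terms in the expansion of combs.
- Combs span, but they are not independent. We have not determined all their relations, in particular those at $x_i=0$.

## A Integrability and continuity of combs

The functions $\Omega$ and $\bar\Omega$ are smooth away from the origin. Near it they are $O(1/|w|)$, with first derivatives $O(1/|w|^2)$. Hence they lie in $L^q(\Sigma)$ for $1\le q<2$, and their translates depend Hölder continuously on the shift in that norm.

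We show by induction that the function $K_{1\dots L}$ defined by (2.8) lies in $L^s$ for every $s<\infty$, and depends Hölder continuously on the $x_i$ in that norm. Assume this for $K_{2\dots L}$. By Hölder's inequality,

$$
\Psi(w)=\Omega(x_1-w,\eta_1)\,K_{2\dots L}(w)
$$

has both properties in $L^q$ for every $q<2$. Young's inequality for the convolution with $\bar\Omega$, with $1/s=2/q-1$, completes the induction. Fubini's theorem then identifies the Fourier coefficients of (2.8) with those of (2.6).

Now fix $y\ne x_1$ and a disc around $y$ whose closure avoids $x_1$. On the disc, $\Psi$ has both properties in every $L^s$ and is paired with $\bar\Omega\in L^q$. Outside the disc, $\bar\Omega$ is bounded and is paired with $\Psi\in L^1$. Thus $K_{1\dots L}(y)$ is finite and locally Hölder continuous in the $x_i$. By translation invariance, the same holds in $y$.

These bounds are locally uniform in $\tau$ and in generic $\eta,\xi$. In the coordinates $(u,v)$, the same argument gives continuity in $\tau$. Cauchy's formula in $\eta,\xi$ transfers all these statements to the Laurent coefficients.
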